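\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemp}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\hg}{\hat{\mf g}}
\newcommand{\dd}{\mf d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SU}{{\rm SU}(2)}

\title{Topological Poisson--Lie T-duality for closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the topological content of Poisson--Lie T-duality, the non-abelian form of T-duality, when the correspondence space is a closed manifold. Suppose that every simple ideal of the double is quasi-split, as happens for all solvable and all cotangent doubles. Then the duality is a composite of two T-dualities of affine torus bundles, each up to an isogeny. The Fourier--Mukai transform in twisted $K$-theory is an isomorphism after inverting the degrees of these isogenies. For every other double both spaces have zero twisted de Rham cohomology, and an example shows that their twisted $K$-theories can differ. We also prove that a Manin triple gives a closed correspondence space only if it is abelian.
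\end{abstract}

\tableofcontents

\section{Introduction}

T-duality relates string backgrounds whose underlying manifolds may have different topology. Its topological form \cite{bem}, \cite{bs} concerns two torus bundles over a common base, each carrying a gerbe, and asserts that their twisted $K$-theories agree. The theory was first developed for principal bundles. Baraglia, motivated by Courant algebroids, extended it to general circle bundles \cite{bar1} and to affine torus bundles with monodromy \cite{bar2}.

Courant algebroids describe a much larger class of dualities. In the Poisson--Lie T-duality of Klim\v{c}\'ik and \v{S}evera \cite{ks1}, \cite{sev}, the product of a torus with its dual is replaced by an arbitrary Lie group $D$ with an invariant metric of split signature, called the {\em double}. The two spaces need not have any symmetry. It is natural to ask how their topologies are related and whether the isomorphism in twisted $K$-theory survives. We answer these questions when the correspondence space is closed.\\

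We first recall the construction. Let $P \to M$ be a principal $D$-bundle with vanishing real Pontryagin class, and let $A, \hat A \subseteq D$ be closed subgroups whose Lie algebras $\g,\hg$ are Lagrangian in $\dd = {\rm Lie}(D)$. There is a diagram
\begin{equation*}\xymatrix{
& F = P/(A \cap \hat A) \ar[dl]_p \ar[dr]^{\hat p} & \\
X = P/A \ar[dr] & & \hat X = P/\hat A \ar[dl] \\
& M &
}
\end{equation*}
and there are closed $3$-forms $H$ on $X$ and $\hat H$ on $\hat X$, together with a $2$-form $\omega$ on $F$, such that $p^*H - \hat p^* \hat H = d\omega$. A {\em quantization} realizes $H,\hat H,\omega$ by two gerbes and an isomorphism between their pull-backs to $F$. If $D$ is a torus this is the familiar picture. We allow any connected $D$ and assume only that $F$ is compact and that $p,\hat p$ have connected fibres. The subgroups $A,\hat A$ may be disconnected, so nilmanifolds, solvmanifolds and the geometric polarizations of doubled twisted tori \cite{hre} are included.\\

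The answer depends on the simple ideals of $\dd$. Call $\dd$ {\em admissible} if each of its simple ideals is quasi-split, that is, has a solvable minimal parabolic subalgebra. Levi factors that are not ideals are unrestricted. Solvable doubles, the doubles $\mf h \ltimes \mf h^*$ of non-abelian T-duality, and complex or split semisimple doubles are all admissible. Compact semisimple doubles are not.

Our main result is Proposition \ref{factor}. For an admissible double, any quantization factors as
\begin{equation*}\xymatrix{
X \ar[dr] & & X_0 \ar[dl] \ar[dr] & & \hat X \ar[dl] \\
& B_1 & & B_2 &
}
\end{equation*}
where the four maps are affine torus bundles and each half is a T-duality up to isogeny. We write $m$ for the product of the two degrees and call it the {\em index}. No torus fibration is assumed at the outset. The fibrations, the manifold $X_0$ and its gerbe are constructed in the proof. Thus the dualities with monodromy of \cite{bar1}, \cite{bar2}, together with isogenies, generate all of these non-abelian dualities.\\

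In Proposition \ref{kiso} we deduce that the Fourier--Mukai transform through $F$ is an isomorphism
\begin{equation*}
K^*(X,\cG \otimes L_1)[1/m] \simeq K^{*-d}(\hat X, \hat\cG \otimes L_2)[1/m].
\end{equation*}
Here $d$ is the fibre dimension of $p$, and $L_1,L_2$ are orientation twists of the kind used in \cite{bar1}. For index one this is an integral isomorphism.

If the double is not admissible, Proposition \ref{vanish} shows that $X$ and $\hat X$ both have zero twisted de Rham cohomology. Hence twisted de Rham cohomology is preserved for {\em every} double, up to the orientation twists. Twisted $K$-theory is not: Section \ref{counter} gives a dual pair of $2$-connected $10$-manifolds on which it differs.

The original form of Poisson--Lie duality is the case $\dd = \g \oplus \hg$ of a Manin triple. Proposition \ref{manin} shows that in this case $F$ can be compact only if $\dd$ is abelian.\\

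Global questions in Poisson--Lie duality go back to \cite{ks2}, where the targets are identified with cosets of the double. Compact doubles appear in \cite{hre}, \cite{re}. Topological and correspondence space formulations are discussed in \cite{bug}, \cite{abt}, \cite{dms}, and the transformation of Ramond--Ramond fields in \cite{sv}. We know of no earlier factorization or $K$-theory isomorphism of the kind above. Our argument starts from a fixed point principle familiar from the Borel density theorem. The use of the fibrewise join in Section \ref{facsec} and the Mayer--Vietoris argument in Section \ref{ksec} are adapted from Bunke and Schick \cite{bs}. We make no claim about non-compact correspondence spaces.\\

Section \ref{examples} contains three examples. The last shows that index one cannot be replaced by the usual conditions on cohomology classes, even for circle bundles.

\section{Poisson--Lie pairs}

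\subsection{Fluxes}

Throughout, $D$ is a connected Lie group and $\la\,,\ra$ is a non-degenerate invariant symmetric form on $\dd$. A subspace $\g \subseteq \dd$ is {\em Lagrangian} if $\g^\perp = \g$. The connected subgroup with Lie algebra $\mf h$ is written $G(\mf h)$.

Let $P \to M$ be a principal $D$-bundle over a closed connected manifold, with connection $\theta$. We identify $\xi \in \dd$ with the vector field it generates on $P$. Fix a closed invariant $3$-form $H_P$ on $P$ such that
\begin{equation}\label{hp}
i_\xi H_P = -\tfrac12 \la \xi , d\theta \ra \qquad (\xi \in \dd).
\end{equation}
Such forms describe the $D$-equivariant exact Courant algebroids on $P$. They exist precisely when the real Pontryagin class of $P$ defined by $\la\,,\ra$ vanishes \cite{sev}. On a fibre, (\ref{hp}) gives $H_P(\xi,\eta,\zeta) = \frac12 \la \xi,[\eta,\zeta]\ra$.

\begin{defn}
A {\em closed Poisson--Lie pair} consists of the above data and closed subgroups $A,\hat A \subseteq D$ such that
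\begin{itemize}
\item their Lie algebras $\g,\hg$ are Lagrangian,
\item $C = A \cap \hat A$ is cocompact in $D$,
\item $A/C$ and $\hat A/C$ are connected.
\end{itemize}
We put $X = P/A$, $\hat X = P/\hat A$, $F = P/C$ and $\mf c = \g \cap \hg$.
\end{defn}

The last condition says that $A = C\,G(\g)$ and $\hat A = C\,G(\hg)$. It can always be arranged by passing to finite covers of $X$ and $\hat X$, without changing $F$.\\

Choose a principal connection $\alpha \in \Omega^1(P,\g)$ for $P \to X$, and let $\beta = \frac12 \la \alpha \wedge \theta \ra$. This form is $A$-invariant. As $\g$ is isotropic, $i_\xi \beta = \frac12 \la \xi,\theta\ra$ for $\xi \in \g$. By (\ref{hp}), the form $H = H_P - d\beta$ therefore descends to $X$. It is the flux of the reduced Courant algebroid.

Define $\hat\beta$ and $\hat H$ in the same way. Then $\omega = \hat\beta - \beta$ descends to $F$ and $p^*H - \hat p^*\hat H = d\omega$. At every point of $P$ we have
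\begin{equation}\label{mixed}
\omega(\hat x, x) = \la \hat x , x \ra \qquad (\hat x \in \hg,\ x \in \g).
\end{equation}

\subsection{Gerbes and rectangles}\label{rect}

We use bundle gerbes and their connections as in \cite{bar1}.

\begin{defn}
A {\em quantization} of the pair consists of gerbes $\cG$ on $X$ and $\hat\cG$ on $\hat X$, with connections and curvings of curvature $H$ and $\hat H$, and an isomorphism $\gamma : p^*\cG \to \hat p^*\hat\cG$ of gerbes with connection under which the curvings differ by $\omega$.
\end{defn}

Consider any correspondence $X \leftarrow F \to \hat X$ with gerbes and a topological isomorphism $\gamma$ of their pull-backs. A {\em rectangle} is a map $r : S^1 \times S^1 \to F$ whose projection to $X$ depends only on the first variable and whose projection to $\hat X$ depends only on the second.

A gerbe on a circle has a trivialization, unique up to isomorphism. Hence $r^*\gamma$ is a line bundle on $S^1 \times S^1$, with a degree $\deg_\gamma(r) \in \Z$. For a quantization, the curvings of the two trivializations vanish, being $2$-forms on circles. With a suitable sign convention we get
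\begin{equation}\label{degree}
\deg_\gamma(r) = \int_{S^1 \times S^1} r^*\omega .
\end{equation}

Suppose that a product $Y \times Z$ of closed connected manifolds maps to $F$, with the projection to $X$ factoring through $Y$ and the projection to $\hat X$ through $Z$. Restricting $\gamma$ to slices shows that the gerbes on $Y$ and on $Z$ are trivial. So $\gamma$ gives a line bundle on $Y \times Z$, defined up to pull-backs from the factors. Its Chern class has a well-defined {\em mixed part}
\begin{equation*}
\mu(\gamma) \in H^1(Y,\Z) \otimes H^1(Z,\Z),
\end{equation*}
whose value on a pair of loops is the degree of the rectangle they span.

\begin{defn}
A {\em torus duality} consists of affine torus bundles $Y \to B \leftarrow \hat Y$ of the same rank over a closed connected manifold, gerbes on $Y$ and $\hat Y$, and an isomorphism $\gamma$ of their pull-backs to $Y \times_B \hat Y$, such that the mixed part $\mu(\gamma)$ on a fibre is non-degenerate over $\R$. Its {\em index} is $|\det \mu(\gamma)|$.
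\end{defn}

The index is the degree of the isogeny that $\mu(\gamma)$ defines from one fibre to the dual of the other. Index one is the Poincar\'e property. In that case we have a topological T-duality in the sense of \cite{bar2}, apart from the convention there of absorbing the orientation twist into the dual gerbe.

\section{Lagrangian subalgebras}

By invariance of the form, the normalizer of a Lagrangian subalgebra is
\begin{equation}\label{norm}
\{ y \in \dd : [y,\g] \subseteq \g \} = [\g,\g]^\perp .
\end{equation}
So a Lagrangian subalgebra with a large normalizer is close to being abelian. We show that compactness of $D/C$ forces the normalizers to be large.

\subsection{Cocompact normalizers}

Let $\mf r$ be the radical of $\dd$, let $\mf n$ be the nilradical and let $\mf s$ be the sum of the simple ideals. Then $\dd = \mf s \oplus \dd_1$, where $\dd_1$ is the centralizer of $\mf s$. The sum is orthogonal because $\mf s$ is perfect. Put $\mf i = \mf n^\perp \cap \dd_1$.

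\begin{lemp}\label{iso}
The ideal $\mf i$ is abelian, isotropic and contained in $\mf n$. The form is non-degenerate on $\mf n/\mf i$.
\end{lemp}
\begin{proof}
The algebra $\dd_1/\mf n$ is reductive, so $\mf i \simeq (\dd_1/\mf n)^*$ is a semisimple $\dd_1$-module. Hence $\mf i$ is a direct sum of minimal ideals. A minimal ideal is abelian or simple, and $\dd_1$ has no simple ideal. So $\mf i$ is an abelian ideal and lies in $\mf n$. The rest follows from the definition of $\mf i$.
\end{proof}

Choose a Levi subalgebra $\mf l = \mf s \oplus \mf l_1$ and a minimal parabolic subalgebra $\mf m \oplus \mf a \oplus \mf u$ of $\mf l$. Here $\mf a$ is maximal split abelian, $\mf m \oplus \mf a$ is its centralizer and $\mf u$ is the sum of the positive restricted root spaces. Subscripts $s$ and $1$ denote the parts in $\mf s$ and in $\mf l_1$. Put
\begin{equation*}
\mf p_s = \mf m_s \oplus \mf a_s \oplus \mf u_s, \qquad \mf q = \mf a \oplus \mf u \oplus \mf n .
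\end{equation*}
Comparing $\mf a$-weights shows that $\mf p_s$ and $\mf u_s$ are each other's orthogonal spaces in $\mf s$. The double is admissible precisely when $\mf m_s$ is abelian.

\begin{lemp}\label{fixed}
For a closed Poisson--Lie pair these choices can be made so that $\mf q$ normalizes both $\g$ and $\hg$.
\end{lemp}
\begin{proof}
Let $n = \dim \g$. The pair $(\g,\hg)$ defines a point of $\mathbb P(V)$, where $V = \wedge^n \dd \otimes \wedge^n \dd$. This point is fixed by $C$, so its $D$-orbit $O$ is compact.

The algebra $\mf q$ is solvable and acts with real eigenvalues, so it preserves a complete flag $V_1 \subset V_2 \subset \cdots$ in $V$. Take the least $j$ such that $O$ meets $\mathbb P(V_j)$. The intersection is a compact $G(\mf q)$-invariant subset of the affine space $\mathbb P(V_j) \setminus \mathbb P(V_{j-1})$.

Along a one-parameter subgroup of $G(\mf q)$, the affine coordinates are linear combinations of functions $t^k e^{\lambda t}$ with $\lambda \in \R$. They are bounded on $\R$, hence constant. So $G(\mf q)$ fixes a point of $O$. Conjugating our choices by an element of $D$, we may take this point to be $(\g,\hg)$.
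\end{proof}

We fix such choices from now on. Let $\mf k$ be the sum of those compact simple factors of $\mf l_1$ that act trivially on $\mf n/\mf i$. Let $\kappa : \dd \to \dd/\mf r \simeq \mf l \to \mf k$ be the projection, which is a homomorphism.

\begin{prop}\label{shape}
Let $\g$ be a Lagrangian subalgebra normalized by $\mf q$. Then
\begin{equation*}
[\g,\g] \subseteq \mf p_s \oplus \mf i, \qquad
\mf u_s \subseteq \g \subseteq \mf p_s \oplus \mf k \oplus \mf u_1 \oplus \mf n .
\end{equation*}
\end{prop}
\begin{proof}
By (\ref{norm}), $[\g,\g]$ is orthogonal to $\mf u_s \oplus \mf n$. This is the first inclusion.

Let $\bar\g$ be the image of $\g$ in $\dd/\mf r \simeq \mf l$. It is normalized by $\mf a \oplus \mf u$, and $[\bar\g,\bar\g] \subseteq \mf p_s$. In particular $\bar\g$ is graded by $\mf a$-weights. Suppose it contains a non-zero vector $f$ in a negative root space. Complete $f$ to an $\mf{sl}_2$-triple $(e,h,f)$ with $e \in \mf u$. Then $h = [e,f] \in \bar\g$, so $-2f = [h,f] \in \mf p_s$, a contradiction. Therefore $\bar\g \subseteq \mf m \oplus \mf a \oplus \mf u$. It follows that $\g \subseteq \mf p_s \oplus \dd_1$, and taking orthogonal spaces gives $\mf u_s \subseteq \g$.

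Now let $x \in \g$, with image $\bar x \in \bar\g$. Let $x_j$ be the component of $\bar x$ in a non-compact simple factor $\mf l_j$ of $\mf l_1$. For $v \in \mf u \cap \mf l_j$ we have $[\bar x,v] \in \bar\g$, so
\begin{equation*}
[x_j,[x_j,v]] \in \mf p_s \cap \mf l_j = 0 .
\end{equation*}
Hence the component of $x_j$ in $\mf m \oplus \mf a$ has only zero eigenvalues on $\mf u \cap \mf l_j$. This component acts semisimply, so it kills the positive root spaces of $\mf l_j$ and, by duality, the negative ones. These generate $\mf l_j$, so the component is zero and $x_j \in \mf u$.

The part of $x$ in $\dd_1$ is thus $k + u + r$, where $k$ lies in the sum of the compact simple factors of $\mf l_1$, $u \in \mf u_1$ and $r \in \mf r$. On $\mf n/\mf i$ the operator ${\rm ad}\,x$ is skew. Its image is isotropic, because $[x,\mf n] \subseteq \g$. So its square is zero.

On a composition factor of the complexified $\dd$-module $\mf n/\mf i$, the element $r$ acts by a scalar, while $k$ and $u$ are traceless. Since $x$ acts nilpotently, the scalar is zero. The elements $k,u$ commute, with $k$ semisimple and $u$ nilpotent, so $k$ also acts by zero. Hence $k$ acts trivially on $\mf n/\mf i$, which means that $k \in \mf k$. Finally, $r$ acts trivially on $\dd/\mf n$ and on $\mf i$, and nilpotently on $\mf n/\mf i$. So $r \in \mf n$.
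\end{proof}

\subsection{An intermediate subalgebra}

For a closed Poisson--Lie pair, put
\begin{equation*}
\mf e = [\g,\g], \qquad \mf b = \hg \cap \mf e^\perp, \qquad \g_0 = \mf b + \mf e .
\end{equation*}
By (\ref{norm}), $\mf b$ is the normalizer of $\g$ in $\hg$. In particular it is a subalgebra containing $\mf c$. All three spaces are normalized by $C$.

\begin{prop}\label{middle}
Suppose that $\dd$ is admissible. Then $\g_0$ is a Lagrangian subalgebra. The spaces $\mf w_1 = \g + \g_0$ and $\mf w_2 = \g_0 + \hg$ are subalgebras, and
\begin{equation*}
[\mf w_1,\mf w_1] \subseteq \g \cap \g_0 = \mf c + \mf e, \qquad
[\mf w_2,\mf w_2] \subseteq \g_0 \cap \hg = \mf b .
\end{equation*}
If $\mf k = 0$, then $\g_0 = \hg$.
\end{prop}
\begin{proof}
The space $\mf e$ is isotropic, so $\g_0^\perp = (\hg + \mf e) \cap \mf e^\perp = \g_0$. The two intersections are as stated because $\mf e \subseteq \g$ and $\mf c \subseteq \mf b \subseteq \hg$.

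Let $\hat{\mf e} = [\hg,\hg]$. Admissibility gives $[\mf p_s,\mf p_s] \subseteq \mf u_s$. By Proposition \ref{shape},
\begin{equation}\label{ee}
\mf e + \hat{\mf e} \subseteq \mf u_s \oplus \mf i \subseteq \mf q ,
\end{equation}
and $\mf u_s \oplus \mf i$ is isotropic. Hence $\hat{\mf e} \subseteq \mf b$, so $\g_0$ contains both $\mf e$ and $\hat{\mf e}$.\\

We claim that $[\g_0,\g_0] \subseteq \mf c$. First, $[\mf e,\mf e] \subseteq \mf u_s \subseteq \mf c$. Next, $\mf b$ normalizes $\g$ and $\mf e$ normalizes $\hg$, so $[\mf b,\mf e] \subseteq \mf c$. It remains to take $y,z \in \mf b$ and show that $[y,z]$ is orthogonal to every $x \in \g$.

Write $x = x_s + k + v$ with $x_s \in \mf p_s$, $k = \kappa(x)$ and $v \in \mf u_1 \oplus \mf n$. The bracket $[y,z]$ lies in $\hat{\mf e}$. It is orthogonal to $v$ by (\ref{norm}) and to $x_s$ by (\ref{ee}). So we must show that $\la [k,y],z \ra = 0$.

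The subalgebra $\kappa(\g)$ is abelian and normalized by $\kappa(y)$, so $[k,[k,\kappa(y)]] = 0$. Since ${\rm ad}\,k$ is semisimple, $[k,\kappa(y)] = 0$, and therefore $[k,y] \in \mf n$. Decompose $y = y^0 + y^1$ along the orthogonal sum
\begin{equation*}
\dd = {\rm Ker}({\rm ad}\,k) \oplus {\rm Im}({\rm ad}\,k).
\end{equation*}
Then $y^1 \in [k,\mf n]$, and $[k,\mf n] \subseteq \mf i$ by the definition of $\mf k$. Likewise $z^1 \in \mf i$. As $\mf i$ is an isotropic ideal, $\la [k,y],z\ra = \la [k,y^1],z^1\ra = 0$. This proves the claim, and shows that $\g_0$ is a subalgebra.\\

We now have $[\g,\g] \subseteq \g_0$ and $[\g_0,\g_0] \subseteq \g$. By (\ref{norm}), $\g$ and $\g_0$ normalize each other, so $[\mf w_1,\mf w_1] \subseteq \g \cap \g_0$. The same argument applies to $\g_0$ and $\hg$.

If $\mf k = 0$, then $\hg \subseteq \mf p_s + \mf q \subseteq \mf e^\perp$. Hence $\mf b = \hg$ and $\g_0 = \hg$.
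\end{proof}

\subsection{Manin triples}

\begin{prop}\label{manin}
Let $\dd$ be arbitrary. If a closed Poisson--Lie pair has $\g \cap \hg = 0$, then $\dd$ is abelian.
\end{prop}
\begin{proof}
By Proposition \ref{shape}, $\mf u_s \subseteq \mf c = 0$. So $\mf s$ is compact. Let $\mf h$ be the projection of $\g$ to $\mf s$. Its orthogonal space in $\mf s$ is $\mf h^\perp = \g \cap \mf s \subseteq \mf h$.

A central element of $\mf h$ acts trivially on $\mf h$ and on $\mf s/\mf h \simeq (\mf h^\perp)^*$. It acts semisimply on $\mf s$, so it is zero. Thus $\mf h$ is semisimple. The second derived algebra of $\g$ lies in $\mf s$, because $[\g,\g] \subseteq \mf s \oplus \mf i$, and it projects onto $\mf h$. Therefore $\mf h = \g \cap \mf s$ is Lagrangian in $\mf s$.

Write $\mf s = \mf s_+ \oplus \mf s_-$ as the sum of its positive and negative definite ideals. Then $\g \cap \mf s$ and $\hg \cap \mf s$ are graphs of isomorphisms $\mf s_+ \to \mf s_-$. Every automorphism of a non-zero compact semisimple Lie algebra fixes a non-zero vector \cite{bm}. Since the graphs meet only in zero, $\mf s = 0$.

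The space $({\rm Ker}\,\kappa)^\perp$ is dual to $\mf k$. Its intersection with $\mf c$ is the annihilator of $\kappa(\g) + \kappa(\hg)$. Both summands are abelian, so $\dim \mf k \le 2\,{\rm rank}\,\mf k$. This forces $\mf k = 0$.

Proposition \ref{middle} now gives $\g_0 = \hg$ and $[\dd,\dd] = [\mf w_1,\mf w_1] \subseteq \g \cap \hg = 0$.
\end{proof}

\section{Reduction to affine torus bundles}\label{facsec}

\subsection{Subgroups and tori}

\begin{lemp}\label{torus}
Let $S \subseteq W$ be closed subgroups of $D$ with $W/S$ compact and connected. Suppose that $[\mf w,\mf w] \subseteq {\rm Lie}(S)$, where $\mf w = {\rm Lie}(W)$. Then $W/S$ is a torus with Lie algebra $\mf w/{\rm Lie}(S)$, and $P/S \to P/W$ is an affine torus bundle.
\end{lemp}
\begin{proof}
We have $W = W^0 S$, where $W^0$ is the identity component. The subgroup $W^0 \cap S$ contains the commutator subgroup of $W^0$ and is normalized by $S$. So $W^0/(W^0 \cap S)$ is a torus which acts simply transitively on $W/S$ and is normalized by $W$. Hence $W$ acts on $W/S$ by affine maps.
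\end{proof}

\begin{lemp}\label{product}
Let $C \subseteq S \subseteq A$ and $C \subseteq \hat S \subseteq \hat A$ be closed subgroups such that $W = S\hat S$ is a subgroup. Then $W$ is closed, its Lie algebra is ${\rm Lie}(S) + {\rm Lie}(\hat S)$, and
\begin{equation*}
W/C = W/S \times W/\hat S .
\end{equation*}
On each fibre of $F \to P/W$, the map $p$ factors through the first factor and $\hat p$ through the second.
\end{lemp}
\begin{proof}
As $\hat S/C$ is compact, $W$ is the product of $S$ with a compact set. So it is closed. The group $S \times \hat S$ acts transitively on $W$, which gives the Lie algebra. The map $W/C \to W/S \times W/\hat S$ is surjective because $W = S\hat S$, and injective because $S \cap \hat S = C$. The last statement holds because $S \subseteq A$ and $\hat S \subseteq \hat A$.
\end{proof}

In this situation, a loop in $W/S$ and a loop in $W/\hat S$ span a rectangle. Elements of ${\rm Lie}(\hat S)$ generate the directions along the first factor, and elements of ${\rm Lie}(S)$ generate those along the second. So the degree of the rectangle is computed by (\ref{mixed}) and (\ref{degree}).

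\subsection{The factorization}

\begin{prop}\label{factor}
Let $(\cG,\hat\cG,\gamma)$ be a quantization of a closed Poisson--Lie pair with admissible double. Then there are a closed manifold $X_0$, a gerbe $\cG_0$ on $X_0$, and torus dualities
\begin{equation*}
(X,\cG) \to B_1 \leftarrow (X_0,\cG_0), \qquad (X_0,\cG_0) \to B_2 \leftarrow (\hat X,\hat\cG)
\end{equation*}
with gerbe isomorphisms $\gamma_1$ and $\gamma_2$, such that
\begin{equation*}
F = X \times_{B_1} X_0 \times_{B_2} \hat X, \qquad \gamma \simeq \gamma_2 \circ \gamma_1 .
\end{equation*}
If $\dd$ has no compact simple Levi factor, then $X_0 = B_2 = \hat X$ and one torus duality suffices.
\end{prop}
\begin{proof}
We take $X_0 = P/A_0$, where $A_0 = C\,G(\g_0)$. The first task is to show that this subgroup is closed.\\

{\bf The subgroup $A_0$ is closed.} Let $Q = C\,G(\mf b)$. It is an open subgroup of the normalizer of $\g$ in $\hat A$, hence closed. The product $W_1 = AQ = C\,G(\g)\,G(\mf b)$ is a subgroup. By Lemma \ref{product} it is closed, its Lie algebra is $\mf w_1$, and
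\begin{equation*}
W_1/C = T \times Z, \qquad T = W_1/A, \quad Z = W_1/Q .
\end{equation*}
Here $T \simeq Q/C$ and $Z \simeq A/C$ are connected. By Proposition \ref{middle} and Lemma \ref{torus}, $T$ is a torus $(\mf b/\mf c)/\Lambda$.

For $y \in \mf b/\mf c$, the linear form $\la y,\cdot\,\ra$ on $\mf w_1$ vanishes on $\g_0$, which contains both $\mf b$ and $[\mf w_1,\mf w_1]$. It therefore defines a closed $W_1^0$-invariant $1$-form $\chi_y$ on $Z$. The common kernel of these linear forms is $\mf w_1 \cap \mf b^\perp = \g_0$.

Let $y \in \Lambda$ and let $\ell$ be a loop in $Z$. By (\ref{mixed}) and (\ref{degree}), the rectangle spanned by $y$ and $\ell$ has degree
\begin{equation}\label{period}
\deg_\gamma(y \times \ell) = \int_\ell \chi_y .
\end{equation}
So $\chi_y$ has integral periods. Integrating these forms for a basis of $\Lambda$ gives a submersion from $Z$ to a torus. The components of its fibres are the leaves of the invariant distribution $\g_0/\mf b$. The leaf through the base point is $G(\g_0)Q/Q = A_0/Q$. It is closed in $Z$, so $A_0$ is closed in $D$, with Lie algebra $\g_0$.\\

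{\bf The torus bundles.} Since $\mf b$ normalizes $\mf e$, we have $A_0 = C\,G(\mf e)\,G(\mf b)$. As $A \cap G(\mf b)$ and $\hat A \cap G(\mf e)$ lie in $C$, we get
\begin{equation*}
C_1 := A \cap A_0 = C\,G(\mf e), \qquad C_2 := A_0 \cap \hat A = Q .
\end{equation*}
Thus $C_1C_2 = A_0$ and $C_1 \cap C_2 = C$.

The set $W_2 = C_1 \hat A$ is a subgroup because $\mf e$ normalizes $\hg$. By Lemma \ref{product} it is closed, with Lie algebra $\mf w_2$. Note that $W_1 = AA_0$ and $W_2 = A_0\hat A$.

Put $B_i = P/W_i$ and $F_i = P/C_i$. By Proposition \ref{middle} and Lemma \ref{torus}, $X$ and $X_0$ are affine torus bundles of equal rank over $B_1$. The same holds for $X_0$ and $\hat X$ over $B_2$. The product decompositions of $W_1$, $W_2$ and $A_0$ give
\begin{equation*}
F_1 = X \times_{B_1} X_0, \qquad F_2 = X_0 \times_{B_2} \hat X, \qquad F = F_1 \times_{X_0} F_2 .
\end{equation*}

{\bf The gerbe on $X_0$.} Let $J$ be the double mapping cylinder of $F_1 \leftarrow F \to F_2$. Pull back $\cG$ to $F_1$ and $\hat\cG$ to $F_2$, and glue them by $\gamma$. This gives a gerbe on $J$.

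The space $J$ is a bundle over $X_0$ whose fibre is the join of the connected manifolds $Y_1 = A_0/C_1$ and $Y_2 = A_0/C_2$. This join is $2$-connected. The Mayer--Vietoris sequence identifies its third cohomology with $H^1(Y_1,\Z) \otimes H^1(Y_2,\Z)$, and the restriction of our gerbe with the mixed part of $\gamma$ on $Y_1 \times Y_2$.

Apply Lemma \ref{product} to $(C_1,C_2)$. Both Lie algebras lie in the isotropic space $\g_0$. By (\ref{mixed}) and (\ref{degree}), the mixed part is zero. The Leray--Serre sequence now shows that the class of the gerbe on $J$ is pulled back from $H^3(X_0,\Z)$.

Let $\cG_0$ represent such a class, and choose an isomorphism on $J$ between the glued gerbe and the pull-back of $\cG_0$. Restricting to the two ends gives isomorphisms $\gamma_1$ from $\cG$ to $\cG_0$ over $F_1$, and $\gamma_2$ from $\cG_0$ to $\hat\cG$ over $F_2$. By construction $\gamma \simeq \gamma_2 \circ \gamma_1$ on $F$.\\

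{\bf Non-degeneracy.} A fibre of $F_1 \to B_1$ is $W_1/A \times W_1/A_0$. The Lie algebras of these two tori are $\g_0/(\g \cap \g_0)$ and $\g/(\g \cap \g_0)$. They are dual under $\la\,,\ra$, since $\g$ and $\g_0$ are Lagrangian.

The map $Z \to W_1/A_0$ has connected fibres. So the rectangle spanned by two lattice vectors lifts to a rectangle $y \times \ell$ in $T \times Z \subseteq F$. Its projection to $F_2 = P/Q$ depends only on the second variable, so $\gamma_2$ contributes nothing to its degree. By (\ref{period}), $\mu(\gamma_1)$ is therefore the pairing $\la\,,\ra$, which is non-degenerate.

For $\gamma_2$, use $W_2/C = W_2/C_1 \times W_2/\hat A$ in the same way. A rectangle in $W_2/A_0 \times W_2/\hat A$ lifts to this product, and the projection of the lift to $F_1 = P/C_1$ depends only on the first variable. So $\gamma_1$ contributes nothing to its degree. By (\ref{mixed}) and (\ref{degree}), $\mu(\gamma_2)$ is the non-degenerate pairing between $\hg/\mf b$ and $\g_0/\mf b$.\\

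If there is no compact simple Levi factor, then $\mf k = 0$. So $\g_0 = \hg$ and $A_0 = W_2 = \hat A$.
\end{proof}

\begin{defn}
The {\em index} $m$ of the pair is the product of the indices of $\gamma_1$ and $\gamma_2$.
\end{defn}

The proof computes both factors from $\la\,,\ra$ and the lattices of the four tori. So $m$ depends only on $(D,\la\,,\ra,A,\hat A)$, and not on $P$ or on the quantization.

\section{Twisted $K$-theory and twisted cohomology}\label{ksec}

We use $K$-theory twisted by graded gerbes \cite{fht}, \cite{cw}, with the conventions of \cite[Section 6]{bar1}. A real vector bundle $V$ has a graded lifting gerbe $L(V)$ of class $(w_1(V),W_3(V))$, and $L(V) \otimes L(V)$ is canonically trivial. For a fibre bundle $f : Y \to Y'$ with closed $d$-dimensional fibres and vertical bundle $V$, there is a push-forward
\begin{equation*}
f_* : K^*(Y, f^*\mathcal H \otimes L(V)) \to K^{*-d}(Y',\mathcal H).
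\end{equation*}
It is compatible with composition, base change, isomorphisms of twists and Mayer--Vietoris sequences.

On a closed manifold, the twisted Chern character identifies $K^*(Y,\cG \otimes L(V)) \otimes \R$ with $H^*(Y,(w_1(V),H))$ \cite{fht2}, \cite[Section 7]{bar1}. The latter is the cohomology of $d + H$ on forms with values in the orientation line of $V$.

\subsection{Admissible doubles}

In Proposition \ref{factor}, the vertical bundles of $X \to B_1$ and $X_0 \to B_2$ are pulled back from flat bundles $V_1$ on $B_1$ and $V_2$ on $B_2$. Their ranks $d_1,d_2$ add up to $d = \dim \g/\mf c$. Let $L_1$ be the pull-back of $L(V_1)$ to $X$, and let $L_2$ be the pull-back of $L(V_2)$ to $\hat X$. The vertical bundle of $\hat p$ is $V_1 \oplus V_2$, so we have a Fourier--Mukai transform
\begin{equation*}
\Phi = \hat p_* \circ \gamma \circ p^* : K^*(X,\cG \otimes L_1) \to K^{*-d}(\hat X,\hat\cG \otimes L_2).
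\end{equation*}

\begin{prop}\label{kiso}
For a quantized closed Poisson--Lie pair with admissible double and index $m$, the map $\Phi$ is an isomorphism after inverting $m$. In particular it is an isomorphism if $m=1$. For every $m$ we have
\begin{equation*}
H^*(X,(w_1(V_1),H)) \simeq H^{*-d}(\hat X,(w_1(V_2),\hat H)).
\end{equation*}
\end{prop}
\begin{proof}
By Proposition \ref{factor} and base change, $\Phi$ is the composite of the transforms of the two torus dualities,
\begin{equation*}
K^*(X,\cG \otimes L_1) \to K^{*-d_1}(X_0,\cG_0) \to K^{*-d}(\hat X,\hat\cG \otimes L_2).
\end{equation*}
So it suffices to treat one torus duality. Its base has a finite good cover, and localization is exact. The Mayer--Vietoris sequence and the five lemma reduce us to a single pair of fibres $T,\hat T$, of dimension $n$ say.

On these fibres the gerbes are trivial, and the isomorphism is a line bundle with Chern class $\lambda + \mu + \hat\lambda$. Here $\lambda$ and $\hat\lambda$ come from the factors and $\mu$ is the mixed part. The Chern character identifies $K^*(T)$ with $\wedge^* H^1(T,\Z)$, and the transform becomes
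\begin{equation*}
a \mapsto e^{\hat\lambda} \int_T e^{\mu} e^{\lambda} a .
\end{equation*}
Multiplication by $e^\lambda$ or by $e^{\hat\lambda}$ is invertible over $\Z$. Under Poincar\'e duality, the map $a \mapsto \int_T e^\mu a$ is given in degree $j$ by
\begin{equation*}
\pm \wedge^{n-j} \mu : \wedge^{n-j} H_1(T,\Z) \to \wedge^{n-j} H^1(\hat T,\Z).
\end{equation*}
This is invertible once $\det\mu$ is inverted.

The last statement follows by applying the twisted Chern character.
\end{proof}

\subsection{The remaining doubles}

\begin{prop}\label{vanish}
If the double of a closed Poisson--Lie pair is not admissible, then $H^*(X,H) = 0$ and $H^*(\hat X,\hat H) = 0$.
\end{prop}
\begin{proof}
By symmetry it suffices to treat $X$. The compact algebra $\mf m_s$ is not abelian. The form is non-degenerate on the zero weight space $\mf m_s \oplus \mf a_s$, so it is definite on each simple ideal of $\mf m_s$. Choose a sign that occurs, and let $\mf f$ be the sum of the simple ideals with that sign. Then $K = G(\mf f)$ is compact and semisimple. Since $\mf f \cap \g = 0$, the group $K \cap A$ is finite.

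By Proposition \ref{shape}, the projection of $\g$ to $\mf s$ lies between $\mf u_s$ and $\mf p_s$. Its ad-nilpotent elements are exactly the elements of $\mf u_s$. So $A$ normalizes $\mf u_s$, hence its normalizer $\mf p_s$ in $\mf s$, and hence also $\mf f \oplus \mf u_s$. As $G(\mf u_s) \subseteq A$, the set $KA$ is a closed subgroup. Thus $X \to P/KA$ is a bundle with fibre $K/(K \cap A)$.

On a $K$-orbit in $P$, the form $H = H_P - d\beta$ is cohomologous to $\frac12\la \xi,[\eta,\zeta]\ra$. This is a non-zero primitive class in the exterior algebra $H^*(K,\R)$, so multiplication by it is exact. The spectral sequence of the degree filtration gives $H^*(K,H) = 0$.

By averaging, the twisted cohomology of the finite quotient $K/(K \cap A)$ also vanishes. The result follows by Mayer--Vietoris over a finite good cover of $P/KA$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The cotangent double of $\SU$}

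Let $D = \SU \ltimes \mf{su}(2)^*$ with the duality pairing. Let $e$ generate the kernel of the exponential map of a maximal torus $T_e \subset \SU$, and put
\begin{equation*}
A_e = T_e \ltimes \{ \xi \in \mf{su}(2)^* : \xi(e) \in \Z \}.
\end{equation*}
Its Lie algebra $\R e \oplus e^\perp$ is Lagrangian and non-abelian. The pair $(\mf{su}(2)^*,A_e)$ has quotients $S^3$ and $S^2 \times S^1$, and gives the T-duality of the Hopf fibration.

Now take $(A_e,A_{e'})$ with $e$ and $e'$ independent. The two Lie algebras do not normalize each other. Here $\g_0 = \mf{su}(2)^*$, so the factorization of Proposition \ref{factor} passes through $S^3$ and uses two different Hopf fibrations.

\subsection{A dual pair with different twisted $K$-theory}\label{counter}

Let $b$ be an invariant form on $\mf{su}(2)$ for which $\frac12 b(\xi,[\eta,\zeta])$ represents $5$ times a generator of $H^3(\SU,\Z)$. Let $D = \SU^4$, with the form $b \oplus b \oplus (-b) \oplus (-b)$, and put
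\begin{equation*}
A = \{(g,h,g,h)\}, \qquad \hat A = \{(g,h,h,g)\}.
\end{equation*}
Then $C$ is the diagonal copy of $\SU$.

Let $Y \to S^4$ be the principal $\SU$-bundle with second Chern number $12$. Let $P$ be induced from $Y$ by $g \mapsto (g,1,g,1)$. This subgroup is isotropic, so the Pontryagin class of $P$ vanishes. We obtain a closed Poisson--Lie pair with
\begin{equation*}
X = (Y \times_{\rm Ad} \SU) \times S^3, \qquad \hat X = Y \times_{S^4} Y \simeq Y \times S^3 .
\end{equation*}

On the fibres $S^3 \times S^3$ over $S^4$, each flux is $5$ times the sum of the two generators. By the Serre sequence, both flux classes are integral. The manifold $F$ is an $(S^3)^3$-bundle over $S^4$, so it is $2$-connected. Hence $H^3(F,\Z)$ is torsion-free and $H^2(F,\R) = 0$. It follows that the pair has a quantization.

The adjoint bundle has a section. Its based fibre homotopy type is given by $12$ times an element of $\pi_6(S^3) = \Z_{12}$, so it is fibre homotopy trivial. After a shear of $S^3 \times S^3$, the space $X$ is homotopy equivalent to $(S^4 \times S^3) \times S^3$, with flux $5$ times the generator of the last factor. Since $H^3(Y,\Z) = 0$, the flux on $\hat X = Y \times S^3$ has the same form.

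For a finite complex $Z$, the twisted $K$-theory of $Z \times S^3$ with this flux is the $K$-theory of $Z$ with $\Z_5$ coefficients, up to a shift. The manifold $Y$ has the $\Z_5$-homology of $S^7$. We obtain
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
$i$ & $K^i(X,\cG)$ & $K^i(\hat X,\hat\cG)$ \\
\hline
$0$ & $\Z_5 \oplus \Z_5$ & $\Z_5$ \\
$1$ & $\Z_5 \oplus \Z_5$ & $\Z_5$ \\
\hline
\end{tabular}
\end{equation*}
Both manifolds are $2$-connected, so all orientation twists on them are trivial. No shift of degree makes the groups agree.

\subsection{Cohomological duals of circle bundles}

For circle bundles $\pi : E \to M$ and $\hat\pi : \hat E \to M$ with Chern classes $c,\hat c$, T-duality is often stated as the conditions
\begin{equation}\label{cohom}
\pi_* h = \hat c, \qquad \hat\pi_* \hat h = c, \qquad p^*h = \hat p^* \hat h
\end{equation}
on the flux classes \cite{bem}, \cite{bar1}. We show that with integral coefficients these do not imply index one.

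Let $M$ be the product of two copies of the lens space $L(9,1)$. Let $\tilde a_1,\tilde a_2 \in H^1(M,\Z_9)$ be generators coming from the factors, and let $a_1,a_2$ be their reductions modulo $3$. Write $\beta_n$ for the integral Bockstein with $\Z_n$ coefficients, and put $x_i = \beta_9 \tilde a_i$. Take
\begin{equation*}
c = \beta_3 a_1 = 3x_1, \qquad \hat c = \beta_3 a_2 = 3x_2 .
\end{equation*}
Since $c \smallsmile \hat c = 0$, there are classes $h,\hat h$ satisfying (\ref{cohom}) \cite[Section 2.2]{bs}.

Let $\nu = \beta_3(a_1a_2) = 3\beta_9(\tilde a_1\tilde a_2)$. The class $\beta_9(\tilde a_1\tilde a_2)$ reduces modulo $9$ to $x_1\tilde a_2 - \tilde a_1x_2$, which has order $9$. So $\nu$ has order $3$. On $E \times_M \hat E$ the classes $c,\hat c$ vanish, so $a_1,a_2$ lift to integral classes and $\nu$ pulls back to zero. Hence all three classes
\begin{equation*}
\hat h_j = \hat h + j\,\hat\pi^*\nu \qquad (j = 0,1,2)
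\end{equation*}
satisfy (\ref{cohom}).

These classes are distinct by the Gysin sequence, since $H^1(M,\Z) = 0$. An automorphism of $\hat E$ over $M$ preserves the fibre orientation, because $\hat c \neq -\hat c$. It is then homotopic to the identity, again because $H^1(M,\Z) = 0$. So the three pairs $(\hat E,\hat h_j)$ are pairwise non-isomorphic over $M$.

A gerbe isomorphism of index one gives a class of fibre degree $\pm 1$ on the fibrewise join of $E$ and $\hat E$, restricting to $h$ and $\hat h_j$. Two such classes of the same degree differ by the pull-back of an element of $H^3(M,\Z)$. That element vanishes on $E$, so it is zero. Hence at least one of the three classes $\hat h_j$ admits no isomorphism of index one.

\begin{rem}
In particular, the uniqueness assertion in Proposition 4.1 of the May 2011 version of \cite{bar1} requires the Poincar\'e property in addition to (\ref{cohom}). The definitions in \cite{bs} and \cite{bar2} include this property and are unaffected.
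\end{rem}

\begin{thebibliography}{99}
\bibitem{abt} A. S. Arvanitakis, C. D. A. Blair, D. C. Thompson, A QP perspective on topology change in Poisson--Lie T-duality, arXiv:2110.08179.
\bibitem{bar1} D. Baraglia, Topological T-duality for general circle bundles, arXiv:1105.0290.
\bibitem{bar2} D. Baraglia, Topological T-duality for torus bundles with monodromy, arXiv:1201.1731.
\bibitem{bm} A. Borel, G. D. Mostow, On semi-simple automorphisms of Lie algebras, Ann. of Math. 61 (1955), 389--405.
\bibitem{bem} P. Bouwknegt, J. Evslin, V. Mathai, T-duality: topology change from $H$-flux, Comm. Math. Phys. 249 (2004), 383--415.
\bibitem{bug} M. Bugden, A tour of T-duality: geometric and topological aspects of T-dualities, arXiv:1904.03583.
\bibitem{bs} U. Bunke, T. Schick, On the topology of T-duality, Rev. Math. Phys. 17 (2005), 77--112.
\bibitem{cw} A. L. Carey, B.-L. Wang, Thom isomorphism and push-forward map in twisted $K$-theory, J. K-Theory 1 (2008), 357--393.
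\bibitem{dms} T. C. De Fraja, V. E. Marotta, R. J. Szabo, Generalised complex and spinor relations, arXiv:2603.10819.
\bibitem{fht} D. S. Freed, M. J. Hopkins, C. Teleman, Loop groups and twisted $K$-theory I, J. Topol. 4 (2011), 737--798.
\bibitem{fht2} D. S. Freed, M. J. Hopkins, C. Teleman, Twisted equivariant $K$-theory with complex coefficients, J. Topol. 1 (2008), 16--44.
\bibitem{hre} C. M. Hull, R. A. Reid-Edwards, Non-geometric backgrounds, doubled geometry and generalised T-duality, arXiv:0902.4032.
\bibitem{ks1} C. Klim\v{c}\'ik, P. \v{S}evera, Dual non-Abelian duality and the Drinfeld double, Phys. Lett. B 351 (1995), 455--462.
\bibitem{ks2} C. Klim\v{c}\'ik, P. \v{S}evera, Non-Abelian momentum-winding exchange, arXiv:hep-th/9605212.
\bibitem{re} R. A. Reid-Edwards, Bi-algebras, generalised geometry and T-duality, arXiv:1001.2479.
\bibitem{sev} P. \v{S}evera, Poisson--Lie T-duality and Courant algebroids, arXiv:1502.04517.
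\bibitem{sv} P. \v{S}evera, F. Valach, Courant algebroids, Poisson--Lie T-duality, and type II supergravities, arXiv:1810.07763.
\end{thebibliography}

\end{document}
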